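# Proof of disorder-free localization at all times in a (2+1)D lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder-free localization has been observed for about thirty Trotter cycles in a $\mathbb Z_2$ lattice gauge theory on a quantum processor. Later numerical work argued that in this model the effect is transient. We prove that the same Hamiltonian, at weak matter coupling, traps a local excitation for all times, uniformly in system size. The background state is the translationally invariant superposition of the extremal states of all gauge sectors. In one dimension, the trapped fraction tends to one as the coupling decreases. In two dimensions, it stays above a positive constant for an explicit range of fields. In the uniform sector it tends to zero in both cases. The proof uses a multiscale analysis for binary disorder that tolerates the non-monotone, infinite-range terms generated by interactions.

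---

A random potential can stop a quantum particle from spreading [1]. The randomness need not be imposed from outside. If a system has conserved local charges, a uniform superposition of their values evolves as an average over disordered backgrounds [2]. In lattice gauge theories (LGTs), this leads to disorder-free localization [3,4]. Its persistence is understood when the model reduces to free fermions [3], or when constraints cut the lattice into disconnected pieces [5].

Neither simplification applies to the model realized by Gyawali et al. [6],

$$H=\sum_{e=\langle u,v\rangle}\left(J\sigma^Z_uZ_e\sigma^Z_v+hX_e\right)+\mu\sum_v\sigma^X_v. \tag{1}$$

They found that an energy perturbation stays in place in a superposition of gauge sectors and spreads in a single sector, on 38 qubits in 1d and 81 qubits in 2d. Tian et al. [7] then gave numerical evidence that highly excited states of the 1d model eventually thermalize, and attributed this to the two-valued charges. This leaves open whether Eq. (1) localizes anything permanently. Here we show that it does, in both dimensions.

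We work on a periodic lattice of side $N$ in $d=1$ or $2$ dimensions. In the dual frame of Ref. [6], the sector with charges $g_v=\pm1$ has the Hamiltonian

$$H_g=B\sum_e(1-2n_e)+\mu\sum_vg_vD_v,\qquad D_v=\prod_{e\ni v}X_e. \tag{2}$$

Here $B=\sqrt{J^2+h^2}$, and the projector $n_e$ measures the link energy through $JZ_e+hX_e=B(1-2n_e)$. The experiment starts from the state $|\emptyset\rangle$ with all $n_e=0$. For small $\mu$, this state continues to a gapped highest-energy eigenstate $\Omega_g$, whose phase we fix by $\langle\emptyset|\Omega_g\rangle>0$. We compare two translationally invariant states,

$$\Omega_{\rm sup}=2^{-N^d/2}\sum_g|g\rangle\otimes\Omega_g,\qquad \Omega_{\rm one}=|{+}\cdots{+}\rangle\otimes\Omega_{+\cdots+}.$$

At $\mu=0$ they are the superposition and single-sector states of Ref. [6].

We perturb either state by a local unitary $U$. In 1d, $U=Y_e$ flips one link at the origin, as in the experiment. In 2d, $U$ acts on the four links at the origin and sends $|\emptyset\rangle$ to $\frac12\sum_{e\ni0}Y_e|\emptyset\rangle$. This choice avoids a nearly flat band of the uniform sector. The fraction of the perturbation remaining within distance $R$ is

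$$\mathcal M_R(t)=\sum_{|e|\le R}\Big(\langle U\Omega|n_e(t)|U\Omega\rangle-\langle\Omega|n_e|\Omega\rangle\Big).$$

The perturbed state lies mostly in an isolated band with one quasiparticle. After a shift and rescaling of energy, the exact Hamiltonian of this band is

$$\mathcal H=\mathcal H_0+\sum_{\mathcal C}V_{\mathcal C},\qquad \mathcal H_0=\sum_vg_v\mathcal B_v,\qquad \mathcal B_v=P_v-\kappa s_vs_v^{T}, \tag{3}$$

where $\kappa=J^2/(J^2+2h^2)$. It acts on functions of links. The projection $P_v$ selects the links at $v$, and $s_v$ is their indicator vector. The corrections $V_{\mathcal C}$ are indexed by all connected sets of vertices.

**Theorem.** *Let $J,h\ne0$, and assume $2h^2>5J^2$ if $d=2$. There is $\theta_*>0$, with $\theta_*=1$ if $d=1$, such that for every $0<\theta<\theta_*$ there exist $R,\mu_0,N_0>0$ and a finite union of intervals $I$ with the following properties for $0<|\mu|<\mu_0$ and $N>N_0$.*

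*(a) For $\Omega_{\rm sup}$, we have $\mathcal M_R(t)\ge\theta$ for every $t\in\mathbb R$.*

*(b) Let $\Phi$ be the component of $U\Omega_{\rm sup}$ in the band with $\mathcal H\in I$. Then $\|\Phi\|^2\ge\theta$. For every $p$ and every term $O_x$ of Eq. (1) located at $x$,*

$$\sup_t\big|\langle\Phi|O_x(t)-O_x|\Phi\rangle\big|\le C_p(1+|x|)^{-p},$$

*with $C_p$ independent of $N$ and $\mu$.*

*(c) For $\Omega_{\rm one}$ and every fixed radius $R'$,*

$$\lim_{\mu\to0}\ \limsup_{T\to\infty}\ \limsup_{N\to\infty}\ \frac1T\int_0^T|\mathcal M_{R'}(t)|\,dt=0.$$

Parts (a) and (b) also hold for a single-link flip in 2d. The full proof is in the Supplementary Materials.

Localization of $\mathcal H_0$ alone would control only a finite time interval. The terms $V_{\mathcal C}$ must be kept, and they place the problem outside the existing theory. Results for the interacting XXZ chain use a conserved particle number and continuous disorder [8]. Binary potentials have been treated in 1d [9], in the continuum [10], and near the spectral edge on lattices of dimension two [11], three [12] and, recently, any dimension [13]. Certain fixed long-range hoppings have also been treated in 1d [14]. The higher-dimensional proofs rely on eigenvalues increasing with the potential. In Eq. (3), flipping one charge changes matrix elements at every distance, with no definite sign.

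We use the multiscale framework of Fröhlich and Spencer [15], and reveal the charges in shells around each resonant region. The idea of lowering a count of resonances through Schur complements comes from Imbrie's work on strong, many-valued disorder [16] and its adaptation to a hierarchical model [17].

Two further steps make this work for Eq. (3). First, a weighted maximum principle finds a link where the resonant wave dominates all long-range corrections and the environment is nonresonant at every smaller scale. Second, near such a link, some change of at most five charges shifts the resonance by a definite amount. In 2d, the second step uses vertices surrounded by negative charges and a growth argument borrowed from bootstrap percolation [18].

The theorem concerns continuous time and zero quasiparticle density, so it is compatible with the thermalization found in Ref. [7]. The threshold $\mu_0$ from the proof is far below the experimental couplings. The 2d fraction $\theta_*$ comes from a band edge and is small, and the condition $|h/J|>\sqrt{5/2}$ narrowly excludes the experimental ratio $1.5$. The long-time fate of the experiment's own parameters therefore remains open. What the theorem establishes is that one conserved qubit per vertex suffices for permanent localization in this interacting model.

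# Supplementary Materials

## 1. List of symbols

| Symbol | Description |
|---|---|
| $\lvert x-y\rvert$ | Sup-norm distance, with links located at their midpoints |
| $\Lambda_R(x)$ | Box of radius $R$ around $x$ |
| Star of $v$ | The $2d$ links at the vertex $v$ |
| $\mathbb P,\ \mathbb E$ | Probability and average over independent uniform charges |
| $C,\ c$ | Positive constants independent of $N$ and of all length scales |
| $L_k,\ M_k$ | $L_{k+1}=L_k^{240}$ with $L_0$ a large integer, and $M_k=\exp(L_k^{1/10})$ |
| $\rho$ | $\lceil L_0^{1/30}\rceil$, so that $e^{C\rho^2}\ll M_0$ |

An operator of the form (3) is called **$\eta$-local** if each $V_{\mathcal C}$ is real symmetric, is supported on the links touching $\mathcal C$, depends only on the charges in $\mathcal C$, and satisfies $\|V_{\mathcal C}\|\le\eta^{|\mathcal C|}$.

## 2. Mapping to a single quasiparticle

Put $\lambda=\mu/2B$ and $\mathcal N=\sum_en_e$. Up to a constant, $H_g=-2BK$, where

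$$K=\mathcal N+\sum_vz_vD_v,\qquad z_v=-\lambda g_v.$$

We first allow arbitrary complex $|z_v|\le\lambda_0$, with $\lambda_0$ small and independent of $N$.

### A. The dressed extremal state

We use the Kirkwood–Thomas ansatz, as developed by Datta and Kennedy and by Yarotsky [19]. For a set $A$ of links, let $a_A^\dagger$ raise all its spins and put $|A\rangle=a_A^\dagger|\emptyset\rangle$. Write $\|\cdot\|_1$ for the $\ell^1$ norm in this basis and the induced operator norm. Set

$$\Xi=\sum_{A\neq\emptyset}c_Aa_A^\dagger,\qquad |||c|||=\max_e\sum_{A\ni e}|A||c_A|,\qquad \tilde O=e^{-\Xi}Oe^{\Xi}.$$

The $a_A^\dagger$ commute. If $O$ acts on one star, only sets meeting that star contribute to $\tilde O$. Hence $\|\tilde O\|_1\le C\|O\|$ for $|||c|||\le2$.

The vector $e^\Xi|\emptyset\rangle$ is an eigenvector of $K$ when

$$c_A=-|A|^{-1}\sum_vz_v\langle A|\tilde D_v|\emptyset\rangle\qquad(A\ne\emptyset).$$

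An excitation on $e$ in $\tilde D_v|\emptyset\rangle$ requires either $e\ni v$ or a factor $c_{A'}$ with $A'$ containing $e$ and meeting the star of $v$. Each $A'$ meets at most $2|A'|$ stars. The right side therefore maps the ball $|||c|||\le2$ analytically into a ball of radius $C\lambda_0$. By Cauchy's estimate it contracts the unit ball, and its fixed point is analytic in $z$.

Subtract the resulting eigenvalue from $K$, so that $\tilde K|\emptyset\rangle=0$. Then

$$(\tilde K-\mathcal N)|A\rangle=\sum_vz_v[\tilde D_v,a_A^\dagger]|\emptyset\rangle$$

has $\ell^1$ norm at most $C\lambda_0|A|$. A Neumann series bounds the resolvent of $\tilde K$ at all points of real part at most $3/2$ outside the discs of radius $1/3$ around $0$ and $1$.

Let $\Pi_0,\Pi_1$ be the Riesz projections of $K$ for these discs. Their ranks are $1$ and $dN^d$. The operators $\tilde\Pi_0$, $\tilde\Pi_1$ and $\tilde K\tilde\Pi_1$ are analytic and uniformly bounded in $\|\cdot\|_1$. Since $\operatorname{Tr}(\Pi_0O)=\langle\emptyset|\tilde\Pi_0\tilde O|\emptyset\rangle$, this trace is analytic and uniformly bounded whenever $O$ is a product of boundedly many factors $\Pi_1$, $K\Pi_1$ and bounded star operators.

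### B. Linked-cluster expansion

Define

$$S_{ef}=\operatorname{Tr}(\Pi_0Y_e\Pi_1Y_f),\qquad S'_{ef}=\operatorname{Tr}(\Pi_0Y_eK\Pi_1Y_f).$$

Any bounded analytic function $F(z)$ is the sum of its terms

$$F_{\mathcal C}=\sum_{\mathcal C'\subset\mathcal C}(-1)^{|\mathcal C\setminus\mathcal C'|}F(z1_{\mathcal C'}).$$

This term vanishes if $z_v=0$ for some $v\in\mathcal C$. The Schwarz lemma gives

$$|F_{\mathcal C}|\le(2\max_v|z_v|/\lambda_0)^{|\mathcal C|}\sup|F|. \tag{S1}$$

If $z$ is supported on $\mathcal C$, different connected components of $\mathcal C$ act on disjoint sets of links. Then $\Pi_0$ is a tensor product, and $\Pi_1$ is a sum of terms with exactly one excited factor. So $S$ and $S'$ are block diagonal, and each block depends only on its own component. Their nonempty cluster terms thus vanish unless $\mathcal C$ is connected, and are supported on the links touching $\mathcal C$.

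By (S1), the absolute row and column sums of $S-1$ are below $1/2$ after decreasing $\lambda_0$. For real $z$, the vectors

$$\Psi_e=\sum_f(S^{-1/2})_{fe}\,\Pi_1Y_f\Omega_g$$

form an orthonormal basis of the band. The matrix of $K$ in this basis is the real symmetric matrix $S^{-1/2}S'S^{-1/2}$. It is bounded, analytic and block diagonal in the same way, so (S1) applies to it.

Its first-order term is $\sum_vz_v\big(\langle e|D_v|f\rangle-\langle\emptyset|D_v|\emptyset\rangle\delta_{ef}\big)$. The diagonal elements of $X_e$ are $\pm h/B$, and its off-diagonal elements have modulus $|J|/B$. Hence the band matrix is

$$1+\lambda'\mathcal H,\qquad \lambda'=\lambda(h/B)^{2d-2}(1+h^2/B^2),$$

with $\mathcal H$ as in Eq. (3). Here $\|V_{\mathcal C}\|\le(C|\lambda|)^{\max(1,|\mathcal C|-1)}$, so $\mathcal H$ is $C\sqrt{|\lambda|}$-local.

For $O$ acting on the star of a vertex $x$, put

$$O_{ef}=\langle\Psi_e|O|\Psi_f\rangle-\langle\Omega_g|O|\Omega_g\rangle\delta_{ef},\qquad \zeta^g(e)=\langle\Psi_e|U\Omega_g\rangle.$$

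The same factorization shows that only sets with $\mathcal C\cup\{x\}$ connected contribute, and only on links touching that set. For $\zeta^g$ we take $x=0$. Therefore

$$|O_{ef}|\le C\|O\|e^{-|e-x|-|f-x|},\qquad |\zeta^g(e)|\le Ce^{-|e|}. \tag{S2}$$

Both objects differ in norm by $O(\lambda)$ from their values at $\lambda=0$. We call the limiting vector $\zeta$.

## 3. Admissible energies

### A. A criterion for localization

A **patch** is a single vertex in 2d, or five consecutive vertices in 1d. Replacing its charges by a pattern $\alpha$ changes $\mathcal H_0$ by $\Delta^\alpha=\sum_v(\alpha_v-g_v)\mathcal B_v$.

Call $E\notin\{0,\pm2\}$ **admissible** if, for all large $L_0$, all $N\ge20L_0$ and every link $x$, there is an event of probability at least $1-L_0^{-2000}$, determined by the charges in $\Lambda_{2L_0}(x)$, on which the following hold.

**(A1)** Some real symmetric $\hat{\mathcal H}$ agrees with $\mathcal H_0$ on vectors supported in $\Lambda_{3L_0/2}(x)$, and $\hat G=(\hat{\mathcal H}-E)^{-1}$ satisfies
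$$|\hat G(y,z)|\le M_0^{1/2}\exp(-|y-z|/L_0^{1/4}).$$

**(A2)** For every real vector $\xi$ there is a patch in $\Lambda_{10\rho}(x)$ such that all $\hat G^\alpha=(\hat{\mathcal H}+\Delta^\alpha-E)^{-1}$ have norm at most $M_0$, and
$$\xi(x)^2\le M_0\Big(\max_\alpha|\langle\xi,T^\alpha\xi\rangle|+\max_{\Lambda_{10\rho}(x)}|(\mathcal H_0-E)\xi|^2\Big),$$
where $T^\alpha=\Delta^\alpha-\Delta^\alpha\hat G^\alpha\Delta^\alpha$.

Condition (A2) says that a wave present at $x$ is scattered by some nearby change of charges.

**Proposition.** *If $E$ is admissible, there is $\eta_0>0$ such that every $\eta_0$-local $\mathcal H$ satisfies*

$$\mathbb E\sum_\psi|\psi(x)\psi(y)|\le C_p(1+|x-y|)^{-p} \tag{S3}$$

*for every $p$. The sum runs over an orthonormal set of eigenvectors spanning the eigenvalues within $\eta_0$ of $E$. The constants do not depend on $N$ or $\mathcal H$.*

We prove this in Sec. 4. First we find admissible energies, using the following form of the equation $(\mathcal H_0-E)\psi=\sigma$. With $\phi_v=g_v\langle s_v,\psi\rangle$, it gives

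$$\psi(uv)=\frac{\kappa(\phi_u+\phi_v)+\sigma(uv)}{g_u+g_v-E},\qquad (\mathcal L\phi)_v=-\sum_{u\sim v}\frac{\sigma(uv)}{g_u+g_v-E}, \tag{S4}$$

where

$$\langle\phi,\mathcal L\phi\rangle=\kappa\sum_{\langle u,v\rangle}\frac{(\phi_u+\phi_v)^2}{g_u+g_v-E}-\sum_v\frac{\phi_v^2}{g_v}.$$

The operator $\mathcal L$ has nearest-neighbor hopping bounded away from zero.

### B. The band edge in 2d

The hypothesis $2h^2>5J^2$ means $\kappa<1/6$. We show that $E=2-8\kappa$ is admissible. Note that $4\kappa<E<2$.

Call a vertex **screened** if its four neighbors have charge $-1$. Put $\rho'=\lceil\sqrt\rho\rceil$. Call $v_0$ a **seed** if it and its neighbors are screened and, for $2\le i\le\rho'$, each side of the diamond $|v-v_0|_1=i$ has a screened vertex other than its corners. Our event is:

1. Every diagonal run of $\rho'$ vertices in $\Lambda_{2L_0-1}(x)$ contains a screened vertex.
2. There is a seed in $\Lambda_\rho(x)$.

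Alternate vertices on a diagonal are screened independently, with probability $1/16$. The first condition thus fails with probability at most $CL_0^2(15/16)^{\rho'/2}$.

All requirements for a seed are decreasing events. By Harris's inequality, their joint probability is at least the product of their probabilities, which is bounded below uniformly in $\rho$. There are $c\rho$ independent candidates, so the second condition fails with probability at most $e^{-c\rho}$.

*Proof of (A1).* Let $\hat{\mathcal H}$ be $\mathcal H_0$ with all charges outside $\Lambda_{2L_0}(x)$ set to $-1$. Every vertex is then within $C\rho$ of a negative charge. For later use, allow the charge of one screened vertex to take any value in $[-1,1]\setminus\{0\}$.

Split $\phi=\phi^++\phi^-$ according to the sign of the charge. Every link coefficient in $\mathcal L$ is at most $1/8$, so

$$\langle\phi^+,\mathcal L\phi^+\rangle\le-\tfrac18\sum_{\langle u,v\rangle}(\phi^+_u-\phi^+_v)^2\le-c\rho^{-3}\|\phi^+\|^2.$$

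The last step applies Cauchy–Schwarz along a path from each vertex to a negative charge. Each path has length at most $C\rho$, and each link lies on at most $C\rho^2$ paths.

For $\phi^-$, use $(\phi_u+\phi_v)^2\le(|g_u|+|g_v|)(\phi_u^2/|g_u|+\phi_v^2/|g_v|)$ on links with two negative ends, together with $2/(2+E)\le1/E$. Links with one negative end have denominators of modulus at least $E$. This gives

$$\langle\phi^-,\mathcal L\phi^-\rangle\ge(1-4\kappa/E)\|\phi^-\|^2.$$

Hence $\langle\phi^--\phi^+,\mathcal L\phi\rangle\ge c\rho^{-3}\|\phi\|^2$, and (S4) gives $\|\hat G\|\le C\rho^3$. By continuity this also holds when the variable charge is zero. The Combes–Thomas estimate gives decay at rate $c\rho^{-3}$, proving (A1).

*Proof of (A2).* Change the charge of a screened vertex $v$ continuously, with $\Delta_s=(s-g_v)\mathcal B_v$. Put $\xi_s=\xi-\hat G_s\Delta_s\xi$. Then $P_v\xi=(1+P_v\hat G\Delta_s)P_v\xi_s$, and

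$$\frac d{ds}\langle\xi,T_s\xi\rangle=\langle\xi_s,\mathcal B_v\xi_s\rangle\ge(1-4\kappa)\|P_v\xi_s\|^2\ge c\rho^{-6}\|P_v\xi\|^2.$$

Flipping $v$ therefore gives $|\langle\xi,T^\alpha\xi\rangle|\ge c\rho^{-6}\phi_v^2$, where $\phi$ is formed from $\xi$.

It remains to bound $\xi(x)$ by the values of $\phi$ at screened vertices. Start with the seed and its neighbors. Suppose $\phi$ is bounded on a filled diamond. The equations (S4) on its boundary relate consecutive non-corner vertices on each side of the next diamond. One screened vertex per side bounds all of these. The equations at the old corners then bound the new corners.

Our event allows this growth to continue to radius $3\rho$, which covers both ends of $x$. Each of the $O(\rho^2)$ steps costs a constant factor, so

$$|\xi(x)|\le e^{C\rho^2}\Big(\max_{\text{screened }v\in\Lambda_{5\rho}(x)}|\phi_v|+\max_{\Lambda_{10\rho}(x)}|(\mathcal H_0-E)\xi|\Big).$$

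Taking the maximizing vertex as the patch proves (A2).

### C. All but finitely many energies in 1d

Put $t_g=[g(1-\kappa)-E/2]/\kappa$. For a link $e$ whose left vertex has charge $g$, let $j(e)=t_g\psi(e)-g\psi(e-1)$. Across a vertex of charge $g$, the data $(\psi,j)$ of a solution are multiplied by $g\mathsf R_g$, where

$$\mathsf R_g=\begin{pmatrix}t_g&1\\t_g^2-1&t_g\end{pmatrix},\qquad\det\mathsf R_g=1.$$

Exclude $E=0,\pm2$ and the finitely many energies with $t_+t_-\in\{0,-1\}$. Then $t_+^2\ne t_-^2$, and $[\mathsf R_+,\mathsf R_-]$ is a nonzero multiple of $\operatorname{diag}(1,-1)$. Also

$$\mathsf R_\pm^2=2t_\pm\mathsf R_\pm-1,\qquad\{\mathsf R_+,\mathsf R_-\}=2t_-\mathsf R_++2t_+\mathsf R_-+(t_+-t_-)^2-2.$$

In the basis $(\mathsf R_+,\mathsf R_-,1)$, these three matrices have determinant $4(t_+-t_-)^2(t_+t_-+1)\ne0$. So products of two transfer matrices span all $2\times2$ matrices. By varying the middle factor, differences of products of five also span them.

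The generated group is noncommutative, hence not contained in a compact subgroup of $SL_2(\mathbb R)$. An invariant finite set of lines would then have at most two elements. Each would be fixed by $\mathsf R_\pm^2$, hence by $\mathsf R_\pm$, contradicting the spanning property.

Under these conditions, the theorems of Furstenberg and Tsay [20] give $\gamma>0$ with the following property. For each $\varepsilon>0$, any fixed matrix element of a product of $n$ transfer matrices has modulus between $e^{(\gamma-\varepsilon)n}$ and $e^{(\gamma+\varepsilon)n}$, except with probability $Ce^{-cn}$.

*Proof of (A1).* Let $\hat{\mathcal H}$ be the restriction of $\mathcal H_0$ to $\Lambda_{2L_0-1}(x)$, extended by $E+1$ outside. Determinants on subintervals are the above matrix elements, up to signs and powers of $\kappa$. Impose the bounds, with $\varepsilon$ small, on all subintervals of length between $\varepsilon\rho$ and $\rho$. Do this for all 32 patterns on a patch touching $x$. The failure probability is at most $CL_0^2e^{-c\rho}$.

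By Cramer's rule, Green's functions on intervals of length $\rho$ are at most $e^{C\rho}$. Between a link and an endpoint at distance at least $\rho/3$, they are at most $e^{-\gamma\rho/4}$. Iterating the resolvent identity gives invertibility and $|\hat G^\alpha(y,z)|\le e^{C\rho-|y-z|/\rho}$.

*Proof of (A2).* Let $f_+,f_-$ be the data, at the left end of the patch, of the solutions obeying the right and left boundary conditions. Normalize them to have determinant one and equal norms. The Green's function is their product divided by the Wronskian, so these norms are at most $e^{C\rho}$.

Let $\mathsf N$ be the inverse of the original five-step product times the modified product, written in this basis. Suppose first that $\xi$ is an exact solution with coordinates $(p,q)$. Then $\xi^\alpha=\xi-\hat G^\alpha\Delta^\alpha\xi$ has coordinates $(p,q+q')$ on the left and $(p+p',q)=\mathsf N(p,q+q')$ on the right. Green's identity gives

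$$\langle\xi,T^\alpha\xi\rangle=-\kappa(qp'+pq')=-\kappa\,\frac{\mathsf N_{12}q^2-\mathsf N_{21}p^2+2pq(1-\mathsf N_{22})}{\mathsf N_{22}}.$$

The numerator is affine in $\mathsf N$, with linear part of size at least $c(p^2+q^2)$. By the spanning property, some $\alpha$ gives $|\langle\xi,T^\alpha\xi\rangle|\ge e^{-C\rho}(p^2+q^2)$.

On the patch, a general $\xi$ differs from an exact solution by at most $C\max_{\Lambda_{10\rho}(x)}|(\mathcal H_0-E)\xi|$. Since $\|T^\alpha\|\le e^{C\rho}$, (A2) follows.

## 4. Multiscale analysis

Fix an admissible $E$. We take $L_0$ large and $\eta=e^{-L_0}$, and let $\mathcal H$ be $\eta$-local.

### A. Weighted maxima

Equation (S4) has the usual cone property [12]. Given an axis direction, the equation at the vertex one step ahead of $v$ bounds $\phi_v$ by values farther ahead. Applying this twice gives

$$|\psi(z)|\le C_1\Big(\max_{z'}|\psi(z')|+\max_{\Lambda_5(z)}|(\mathcal H_0-E)\psi|\Big),$$

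where $C_1\ge1$ and $z'\in\Lambda_5(z)$ lies at least one unit ahead of $z$. Set $a=1+\ln(2C_1)$ and $b=6a+5$.

At most $C^n$ connected sets of size $n$ contain a given vertex. Therefore

$$\sum_{\mathcal C\ni v}e^{10b|\mathcal C|}\|V_{\mathcal C}\|\le C\eta. \tag{S5}$$

The support of $V_{\mathcal C}$ has diameter at most $|\mathcal C|$. All long-range terms below are estimated by (S5).

**Lemma 1.** *Let $\chi$ be $2b$-Lipschitz, and let $z$ maximize $e^\chi|\psi|$, with $\psi\ne0$. Suppose $|(\mathcal H-E)\psi|\le|\psi(z)|/4C_1$ on $\Lambda_5(z)$. Then in each axis direction there is $z'\in\Lambda_5(z)$, at least one unit ahead, with $\chi(z')<\chi(z)+a$.*

*Proof.* We have $|\psi(y)|\le e^{2b|y-z|}|\psi(z)|$ for all $y$. By (S5), $|(\mathcal H-\mathcal H_0)\psi|\le|\psi(z)|/4C_1$ on $\Lambda_5(z)$. The cone property gives $|\psi(z')|\ge|\psi(z)|/2C_1$, and maximality gives the claim. ∎

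### B. Good and regular links

A link $y$ is **$k$-good** if some real $\gamma_y$ supported in $\Lambda_{L_k}(y)$ satisfies

$$\|\gamma_y\|_1\le M_k,\qquad\|\epsilon_y\|_1\le\exp(-L_k^{2/3}),\qquad\epsilon_y=(\mathcal H-E)\gamma_y-\delta_y,$$

for every choice of the charges outside $\Lambda_{2L_k}(y)$. Writing $s=|z-y|$ and using (S5) for $s>2L_k$, we obtain

$$\sum_z|\epsilon_y(z)|\exp\big(\sqrt s+s/L_k+a(s-2L_k)_+\big)\le\exp(-L_k^{3/5}). \tag{S6}$$

**Lemma 2.** *Let $R\ge2L_k$, and suppose each $z\in\Lambda_R(x)$ is $j(z)$-good with $j(z)\le k$. With $s=|z-x|$, put $\omega(z)=\exp(-\sqrt s-s/L_k-a(s-2R)_+)$. If $|\varphi(z)|\le A\,e^{a(s-2R)_+}$ everywhere, then*

$$\|\omega\varphi\|_\infty\le Ae^{-R/L_k}+2\max_{z\in\Lambda_R(x)}\big(e^{-\sqrt s}M_{j(z)}\big)\max_{\Lambda_{2R}(x)}|(\mathcal H-E)\varphi|.$$

*The energy in the last factor may be changed by up to $e^{-L_k}$.*

*Proof.* Let $y$ maximize $\omega|\varphi|$. If $y\notin\Lambda_R(x)$, the first term suffices. Otherwise write $\varphi(y)=\langle\gamma_y,(\mathcal H-E)\varphi\rangle-\langle\epsilon_y,\varphi\rangle$. By (S6), $\omega(y)|\langle\epsilon_y,\varphi\rangle|\le\frac12\|\omega\varphi\|_\infty$. This remains true after adding $e^{-L_k}|\gamma_y|$ to $|\epsilon_y|$. ∎

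Call $x$ **$0$-regular** if the event of Sec. 3A holds. By (A1), for every $y\in\Lambda_{11\rho}(x)$ the vector

$$\gamma_y=1_{\Lambda_{L_0}(y)}\hat G\delta_y \tag{S7}$$

then obeys the bounds above with $k=0$. In particular, $x$ is $0$-good.

Call $x$ **$(k+1)$-regular** if it is $(k+1)$-good and the $k$-irregular links in $\Lambda_{L_{k+1}}(x)$ are covered by 1000 boxes of radius $5L_k$. Being $k$-regular depends only on the charges in $\Lambda_{2L_k}(x)$. We prove by induction that

$$\mathbb P(x\text{ is }k\text{-irregular})\le L_k^{-2000\cdot2^k}\qquad(L_k\le N/20). \tag{S8}$$

The case $k=0$ is admissibility.

### C. Counting resonances

Write $\ell=L_k$ and $L=L_{k+1}$. Fix a link $y$ and at most 1000 boxes of radius $5\ell$ centered in $\Lambda_L(y)$. We will bound the probability that these boxes cover all $k$-irregular links in $\Lambda_L(y)$ while $y$ is not $(k+1)$-good.

Put $R_1=L/10^5$. Choose $R_2\in[L/4,3L/4]$ so that no center lies within $10R_1$ of the boundary of $\Lambda_{R_2}(y)$. Set

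$$\Lambda=\Lambda_{R_2+5R_1}(y),\qquad\partial=\Lambda\setminus\Lambda_{R_2+4R_1}(y).$$

Let $Q$ be the union of the boxes inside $\Lambda$, so $|Q|\le\ell^3$. For $\tau\in[1,2]$, define on $\ell^2(\Lambda)$

$$\mathcal A_0=1_\Lambda(\mathcal H-E)1_\Lambda+\tau1_\partial,\qquad\mathcal A=\mathcal A_0+\tau1_Q,\qquad G=\mathcal A^{-1}.$$

For fixed $\tau$, call a configuration **nice** if every link of $\Lambda\setminus Q$ is $k$-regular and $\|G\|\le e^\ell$.

The first condition implies the second for at least half of all $\tau$, by Wegner's argument [21]. Indeed, let $\varphi$ be a unit eigenvector of $\mathcal A$ with eigenvalue in $[-e^{-\ell},e^{-\ell}]$. Either its largest entry lies in $Q\cup\partial$, or we can apply $\gamma_z$ at that entry. In both cases,

$$\|\varphi\|_\infty\le2M_k\big(e^{-\ell}+2\|1_{Q\cup\partial}\varphi\|\big).$$

The eigenvalue therefore increases with $\tau$ at rate $\|1_{Q\cup\partial}\varphi\|^2\ge e^{-\ell/2}$. The excluded $\tau$ have measure at most $2|\Lambda|e^{-\ell/2}<1/2$.

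Now fix $\tau$, and put $F=\tau^{-1}-1_QG1_Q$ on $\mathbb R^Q$. Then

$$\mathcal A_0Gu=\tau Fu,\qquad\mathcal A_0^{-1}=G+G1_QF^{-1}1_QG,$$

$$F(g')-F(g)=1_QG(g')\big(\mathcal H(g')-\mathcal H(g)\big)G(g)1_Q. \tag{S9}$$

Our aim is to bound $\mathcal A_0^{-1}$. If $Q$ is empty, it equals $G$ and we can go directly to Sec. 4E.

To define shells, start with the centers of the boxes in $Q$ and $r_*=\ell^{22}$. Whenever two centers are within $10r_*$, delete one and multiply $r_*$ by 11. At the end, $r_*\le C\ell^{22}$ and the centers are more than $10r_*$ apart. Let the **depth** $|z|_*$ be the distance to the remaining centers. All of $Q$ has depth at most $r_*$, and all links of depth at most $4r_*$ lie in $\Lambda\setminus\partial$.

For $r\in[2r_*,3r_*]$, define

$$W_r(z)=e^{-a(r-|z|_*)_+},\qquad q^g_r(u)=\|W_rG(g)u\|.$$

This is a Euclidean norm on $\mathbb R^Q$. It measures how much of the wave emitted by $u$ reaches depth $r$.

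Suppose nice configurations $g,g'$ agree up to depth $r$. Every term of $\mathcal H(g')-\mathcal H(g)$ contains a vertex of greater depth, so (S5) gives $\|W_r^{-1}(\mathcal H(g')-\mathcal H(g))W_r^{-1}\|\le C$. The resolvent identity and (S9) yield

$$q_r^{g'}\le e^{2\ell}q_r^g,\qquad|\langle u',(F(g')-F(g))u\rangle|\le e^{3\ell}q^g_r(u')q^g_r(u). \tag{S10}$$

For nice $g$ and $w=\ell^5$, we also have

$$q^g_{r+w}\le e^{-\ell^4/10}q^g_r. \tag{S11}$$

To see this, let $\psi=Gu$ with $q^g_r(u)=1$. Lemma 2 with $R=w/8$ gives $|\psi|\le e^{-\ell^4/8}$ at depths within $w/4$ of $r+w/2$. Let $1_>$ be the indicator of depths above $r+w/2$. Then $\mathcal A1_>\psi=[\mathcal A,1_>]\psi$ has norm at most $e^{-\ell^4/9}$, so $\|1_>\psi\|\le e^{\ell-\ell^4/9}$. At the remaining depths, $W_{r+w}\le e^{-aw/2}W_r$. This proves (S11).

Set $\Theta=e^{\ell^3}$ and $r_n=2r_*+3wn$ for $0\le n\le\ell^{16}$. For nice $g$, count the eigenvalues in $[-\Theta,\Theta]$ of the form $F(g)$ relative to the norm $q^g_{r_n}$. Given the charges up to depth $r_n$, let $\nu_n$ be the minimum of this count over all nice extensions, or zero if there is none. Clearly $\nu_0\le\ell^3$.

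### D. Removing a resonance

**Lemma 3.** *We have $\nu_{n+1}\le\nu_n$. Given charges up to depth $r_n$ with $\nu_n\ge1$, the inequality is strict with probability at least $\ell^{-11}$.*

#### a. Reduction to one number

Fix the charges up to depth $r=r_n$. We may assume that a nice extension exists. Choose a minimizing one, $\bar g$, and put $q=q_r^{\bar g}$. Let $\tilde F(g)$ be the operator representing $F(g)$ in this norm. Let $\Pi$ be the spectral projection of $\tilde F(\bar g)$ for $[-\Theta,\Theta]$, which has rank $\nu_n$.

Take any nice extension $g$. By (S10) and (S11), there is a subspace of dimension at least $\nu_{n+1}$ on which $q(\tilde F(g)u)\le q(u)/\Theta$. On it,

$$\Theta\,q((1-\Pi)u)\le q(\tilde F(\bar g)u)\le2e^{3\ell}q(u).$$

So $\Pi$ is injective on this subspace, and $\nu_{n+1}\le\nu_n$.

Fix $u_0\in\operatorname{ran}\Pi$ with $q(u_0)=1$, and put $f(g)=\langle u_0,F(g)u_0\rangle$. If $\nu_{n+1}=\nu_n$, the subspace contains $u_0+u'$ with $\Pi u'=0$ and $q(u')\le4e^{3\ell}/\Theta$. Since $F(\bar g)$ does not couple $u_0$ to $u'$, (S10) gives

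$$|f(g)|\le e^{7\ell-\ell^3}. \tag{S12}$$

We show that (S12) cannot hold for too many configurations.

#### b. Choice of a link

Let $g$ be a nice extension and $\psi=G(g)u_0$. By (S10), $e^{-2\ell}\le\|W_r\psi\|\le e^{2\ell}$. On $\Lambda\setminus\partial$, the source $(\mathcal H-E)\psi=\tau Fu_0$ is supported in $Q$ and has norm at most $4\Theta e^\ell$.

Let $x_k$ maximize $W_{r+3\ell}|\psi|$. The maximum is at least $e^{-C\ell}$, so (S11) gives $|x_k|_*<r+w$. Lemma 1 applies at $x_k$. Either the source vanishes nearby, or $x_k$ is within 5 of $Q$ and $|\psi(x_k)|\ge e^{r_*/2}$ dominates it. A step away from the nearest center would raise $\ln W_{r+3\ell}$ by at least $a$ unless $|x_k|_*>r+3\ell-1$. So this inequality holds, and $x_k$ is $k$-regular.

We now move the maximum away from irregular links, one scale at a time. Let $s_k$ be the first coordinate of $x_k$. For $j=k,\dots,0$, the link $x_j$ will maximize $e^{\chi_j}|\psi|$, where

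$$\chi_j(z)=\ln W_{r+3\ell}(z)-b|z_1-s_j|-\sum_{i=j+1}^kL_i^{-1/3}|z-x_i|.$$

Suppose $x_j$ is $j$-regular and $j\ge1$. Choose $s_{j-1}$ within $L_j^{1/3}$ of $s_j$, and at least $3L_j^{1/4}$ from the first coordinates of the 1000 covering centers for $x_j$. Comparing the two maxima gives

$$|x_{j-1}-x_j|\le2bL_j^{2/3},$$

and the maximum decreases by a factor of at most $\exp(bL_j^{1/3})$.

Apart from its second term, $\chi_{j-1}$ is $(a+1)$-Lipschitz. From distance 5 or more, a step toward $z_1=s_{j-1}$ would raise it by at least $b-5(a+1)=a$. Lemma 1 thus places $x_{j-1}$ within 5 of $z_1=s_{j-1}$. It is therefore at least $2L_j^{1/4}$ from every $(j-1)$-irregular link, and the construction continues.

The final link $x=x_0$ is $0$-regular and satisfies $r+2\ell<|x|_*<r+w+\ell$. With $m=|\psi(x)|$, we have

$$m\ge e^{-\ell^2},\qquad|\psi(z)|\le m\,e^{2b|z-x|}. \tag{S13}$$

For each $1\le j\le k$, it is at least $L_j^{1/4}$ from all $(j-1)$-irregular links.

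Take $R=\ell^4$, and let $j(z)$ be the smallest level at which $z\in\Lambda_R(x)$ is regular. If $j(z)=j\ge1$, then $\sqrt{|z-x|}\ge L_j^{1/8}\ge\ln M_j$. Hence

$$e^{-\sqrt{|z-x|}}M_{j(z)}\le M_0. \tag{S14}$$

This bound does not depend on $k$, which is why one fixed $\eta$ works at every scale.

#### c. Changing a patch

Choose the patch given by (A2) for $\xi=\psi$, and let $P$ project on the links touching it. Suppose that for every pattern $\alpha$ there is a nice extension $g^\alpha$ such that:

- $g^\alpha$ equals $\alpha$ on the patch and equals $g$ on the rest of $\Lambda_{3R}(x)$;
- off the patch, all the $g^\alpha$ agree up to depth $r+3w$.

We claim that some $g^\alpha$ violates (S12).

Put $\psi^\alpha=G(g^\alpha)u_0$, $\varphi=\psi^\alpha-\psi$ and $\delta=e^{-\sqrt{L_0}}$. The resolvent identity gives $\|\varphi\|\le e^{4\ell}$. On $\Lambda_{2R}(x)$,

$$(\mathcal H(g)-E)\varphi=-(\mathcal H(g^\alpha)-\mathcal H(g))\psi^\alpha=-\Delta^\alpha\psi^\alpha+O\big(\delta(m+\|\omega\varphi\|_\infty)\big).$$

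Here clusters meeting the patch contribute at most $\eta e^{C\rho}(m+\|\omega\varphi\|_\infty)$, by (S5) and (S13). Every other changed cluster has size at least $R-1$ and reaches depth above $r$. These contribute at most $e^{2\ell-R}\ll\delta m$.

Lemma 2 and (S14) now give

$$\|\omega\varphi\|_\infty\le CM_0(\|P\psi^\alpha\|+m).$$

Testing the equation for $\varphi$ against the vectors (S7), and using (S6), yields

$$P\psi=(1+P\hat G\Delta^\alpha)P\psi^\alpha+O\big(\delta M_0^C(\|P\psi^\alpha\|+m)\big).$$

The matrix on the right has inverse $1-P\hat G^\alpha\Delta^\alpha$, of norm at most $CM_0$. Since $\delta M_0^C\ll1$, we conclude that

$$P\psi^\alpha=P(1-\hat G^\alpha\Delta^\alpha)\psi+O(\delta M_0^Cm),\qquad|\psi^\alpha(z)|\le M_0^Cm\,e^{2b|z-x|}.$$

Let $\alpha_0$ be the original pattern, so $\Delta^{\alpha_0}=0$. By (S9),

$$f(g^\alpha)-f(g^{\alpha_0})=\big\langle\psi^\alpha,(\mathcal H(g^\alpha)-\mathcal H(g^{\alpha_0}))\psi^{\alpha_0}\big\rangle=\langle\psi,T^\alpha\psi\rangle+O(\delta M_0^Cm^2).$$

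Clusters meeting the patch were again bounded by (S5). Terms reaching beyond depth $r+3w$ contribute at most $Ce^{4\ell-\ell^4/5}$, by (S11).

Finally, $|(\mathcal H_0-E)\psi|\le\eta e^{C\rho}m$ on $\Lambda_{10\rho}(x)$. Condition (A2) therefore gives

$$\max_\alpha|f(g^\alpha)|\ge m^2/8M_0\ge e^{-3\ell^2},$$

which violates (S12).

#### d. Probability of removal

This step uses sparse free sites, as in Ref. [10]. Let $\mathcal S$ be the set of configurations of the shell $r<|v|_*\le r+3w$ for which $\nu_{n+1}=\nu_n$. For each member, choose a nice extension and its patch as above. Its **class** is the set of shell vertices covered by translates of that patch by $\ell^5\mathbb Z^d$. There are at most $\ell^{10}$ classes.

Fix a class and all shell charges outside it. Suppose some member of $\mathcal S$ has this class and these charges, and consider its patch. The other translates lie outside $\Lambda_{3R}(x)$. For every choice of their charges, step c shows that at least one of the at most 32 patterns on the patch lies outside $\mathcal S$. So the conditional probability of $\mathcal S^c$ is at least $1/32$.

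The members of $\mathcal S$ in a given class thus have total probability at most $32\,\mathbb P(\mathcal S^c)$. Summing over classes gives $\mathbb P(\mathcal S)\le32\ell^{10}\,\mathbb P(\mathcal S^c)$, which proves Lemma 3. ∎

### E. Closing the induction

Divide the $\ell^{16}$ shells into $\ell^3$ groups of $\ell^{13}$. While the count is positive, a group fails to lower it with conditional probability at most $e^{-\ell^2}$. The final count is therefore zero except with probability $\ell^3e^{-\ell^2}$.

Suppose $g$ is nice and the final count is zero. By (S10), all eigenvalues of $\tilde F(g)$ then have modulus at least one. Since $q(u)\ge ce^{-3ar_*}\|u\|$, we get $\|F^{-1}\|\le Ce^{6ar_*}$. Hence $\|\mathcal A_0^{-1}\|\le e^{\ell^{23}}$.

Put $\varphi=\mathcal A_0^{-1}\delta_y$. Lemma 2 gives $|\varphi|\le\exp(\ell^{23}-R_1/\ell)$ within $R_1$ of the boundary of $\Lambda_{R_2}(y)$. The vector $\gamma_y=1_{\Lambda_{R_2}(y)}\varphi$ then satisfies

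$$\|\gamma_y\|_1\le e^{\ell^{24}}=M_{k+1},\qquad\|\epsilon_y\|_1=\big\|[\mathcal H,1_{\Lambda_{R_2}(y)}]\varphi\big\|_1\le e^{-L^{3/4}}.$$

Charges outside $\Lambda_{2L}(y)$ change $\epsilon_y$ by at most $e^{-L}$. So $y$ is $(k+1)$-good.

Averaging over $\tau$ costs a factor of two. There are fewer than $\ell^{500}$ positions for each box. If no cover exists, there are 1001 irregular links more than $5\ell$ apart, and these events are independent. Altogether,

$$\mathbb P(y\text{ is }(k+1)\text{-irregular})\le\big(\ell^{500-2000\cdot2^k}\big)^{1001}+\ell^Ce^{-\ell^2}\le L^{-2000\cdot2^{k+1}}.$$

This proves (S8).

### F. From fixed energy to eigenfunctions

Take $\eta_0=\eta/2$ and let $\mathcal H$ be $\eta_0$-local. Since $\sum_vP_v=2$, an energy shift can be absorbed into the single-vertex terms. Thus (S8) holds at every energy within $2\eta_0$ of $E$. We eliminate the energy following Ref. [10].

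Suppose $10L\le|x-y|<10L_{k+2}$, where again $L=L_{k+1}$ and $\ell=L_k$. Smaller distances are absorbed into $C_p$. Let $\mathcal H_y$ be the restriction of $\mathcal H$ to $\Lambda_L(y)$, with the charges outside $\Lambda_{2L}(y)$ set to $-1$. Consider two events:

1. At every energy of an $e^{-\ell}$-net in our interval, the $k$-irregular links in $\Lambda_L(y)$ are covered by $\ell^2$ boxes of radius $5\ell$.
2. The link $x$ is $(k+1)$-good at every eigenvalue of $\mathcal H_y$ in our interval.

By (S8) and independence, they fail with total probability at most $e^{\ell-\ell^2}+L^{3-2000\cdot2^{k+1}}$. This decays faster than every power of $|x-y|$. On the failure event, the sum in (S3) is at most one.

Assume both events hold. For an eigenvector $\psi$ in (S3), put

$$A_\psi=\max_ze^{-(|z-y|-2|x-y|)_+}|\psi(z)|.$$

Orthonormality gives $\sum_\psi A_\psi^2\le C|x-y|^d$.

By the first event, $\Lambda_L(y)$ contains an annulus around $y$ of width $6L/\ell^3$ whose links are all $k$-good at the nearest net energy. Lemma 2 gives $|\psi|\le A_\psi e^{-L/\ell^4}$ in its middle third. Cutting $\psi$ off there produces an approximate eigenvector of $\mathcal H_y$ with error at most $A_\psi e^{-L^{3/4}}$.

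If $|\psi(y)|\ge A_\psi e^{-\sqrt L}$, the eigenvalue of $\psi$ is therefore within $e^{-L^{2/3}}$ of an eigenvalue of $\mathcal H_y$. The second event and (S6) then give

$$|\psi(x)|\le A_\psi\big(M_{k+1}e^{-L^{2/3}}+e^{-L^{3/5}}\big)\le A_\psi e^{-\sqrt L}.$$

In either case, $|\psi(x)\psi(y)|\le A_\psi^2e^{-\sqrt L}$. Summing over $\psi$ proves the Proposition. ∎

## 5. Dynamics of the energy perturbation

Put $\zeta_t=e^{2iB\lambda't\mathcal H}\zeta^g$. The part of $U\Omega_g$ outside the band has norm $O(\sqrt{|\lambda|})$. At $\lambda=0$, the band matrix of $n_e$ is the projection on $e$. Section 2B therefore gives, uniformly in $t$ and $N$,

$$\mathcal M_R(t)=\mathbb E\|1_{\Lambda_R(0)}\zeta_t\|^2+O(R^d\sqrt{|\lambda|}). \tag{S15}$$

For the single sector, the average is omitted.

### A. Superposition initial state

Let $\varrho$ be the averaged spectral measure of $\mathcal H_0$ on the infinite lattice in the vector $\zeta$.

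In 1d, $\varrho$ has no atoms. An atom would give an infinite-dimensional eigenspace by ergodicity, whereas the solution space has dimension two. By Sec. 3C and compactness, finitely many intervals from the Proposition cover a weight arbitrarily close to one. We set $\theta_*=1$.

In 2d, take the open interval $I$ around $2-8\kappa$ given by the Proposition, and set $\theta_*=\varrho(I)$. For uniform positive charges, $\mathcal H_0$ has the dispersive band $2-4\kappa\sum_i\cos^2(k_i/2)$. Its bottom is $2-8\kappa$, with a constant Bloch vector that overlaps both $s_0/2$ and $\delta_e$. So for a suitable continuous $f\ge0$ supported in $I$, the quantity $\langle\zeta,f(\mathcal H_0(g))\zeta\rangle$ is positive at the uniform configuration. It is continuous in $g$ in the product topology, so its average is positive. Hence $\theta_*>0$.

Fix $\theta<\theta'<\theta_*$, and choose $I$ and a continuous $0\le f\le1_I$ with $\int f\,d\varrho>\theta'$. Put $\varphi_t=1_I(\mathcal H)\zeta_t$. Polynomial approximation of $f$ shows that

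$$\|\Phi\|^2=\mathbb E\|\varphi_t\|^2\ge\theta'$$

for small $\mu$ and large $N$. By (S2) and (S3),

$$\mathbb E\sup_t|\varphi_t(e)|\le C_p(1+|e|)^{-p}.$$

The expectation of $O_x(t)$ in $\Phi$ is a constant plus $\mathbb E\sum_{ef}\overline{\varphi_t(e)}\,O_{ef}\,\varphi_t(f)$. Equation (S2) now proves part (b).

The same bound gives $\mathbb E\|1_{\Lambda_R(0)^c}\varphi_t\|^2\le C/R$. By Cauchy–Schwarz,

$$\|\Phi\|^2=\mathbb E\langle\varphi_t,\zeta_t\rangle\le\|\Phi\|\big(\mathbb E\|1_{\Lambda_R(0)}\zeta_t\|^2\big)^{1/2}+CR^{-1/2}.$$

Choosing $R$ large and then $\mu_0$ small in (S15) proves part (a).

### B. Single-sector initial state

As $N\to\infty$, clusters that wrap around the lattice become negligible. At fixed times, the evolution converges to that of a translationally invariant $\mathcal H$ with an analytic Bloch matrix $\mathcal H(k)$.

If $E$ is an eigenvalue of $\mathcal H$, then $\det(\mathcal H(k)-E)$ vanishes on a set of positive measure, and hence for every $k$. Since $\|\mathcal H-\mathcal H_0\|\to0$, such eigenvalues can accumulate as $\mu\to0$ only at a flat band of $\mathcal H_0$.

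There is no flat band in 1d. In 2d, the only one has energy $2$ and consists of vectors orthogonal to every $s_v$, in particular to $\zeta=s_0/2$. The weight of $\zeta^g$ in the point spectrum of $\mathcal H$ therefore tends to zero with $\mu$.

By the RAGE theorem, the continuous component has vanishing time-averaged weight in every finite box. Equation (S15) proves part (c). ∎
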